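\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetry for arbitrary perturbations of Gaussian measures]{Isoperimetric half-spaces for arbitrary perturbations of Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

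\begin{abstract}
Consider a cylinder $\rr^n\times B$ with density $\exp(\omega(t)-(|z|^2+|t|^2)/2)$. Rosales proved that, when $B$ is a proper interval and $\omega$ is concave, the half-spaces perpendicular to the boundary are the only isoperimetric sets. We remove the concavity assumption and let $B$ be any domain, of any dimension. We show that these half-spaces are the only minimizers of small volume if the logarithmic Sobolev constant and the small-set Gaussian isoperimetric constant of the base both exceed $1$, and that this fails if either is less than $1$. For log-concave bases only the first constant matters, and the range of volumes is independent of the dimension. In a slab we also settle the borderline case: for every smooth $\omega$, the half-spaces minimize for small volumes if and only if the base satisfies a logarithmic Sobolev inequality with a quadratic remainder in the entropy.
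\end{abstract}

\maketitle

\section{Introduction}

For the standard Gaussian measure $\gamma_n$ on $\rr^n$, a set of measure $v$ has perimeter at least $I(v):=\var(\Phi^{-1}(v))$, where $\var$ and $\Phi$ are the normal density and distribution function. This is the theorem of Sudakov and Tsirelson \cite{st} and Borell \cite{borell}, and only half-spaces give equality \cite{ck}. Bobkov \cite{bob97} found a functional form of the inequality, and Beckner noticed that it turns into the logarithmic Sobolev inequality when it is applied to functions of small mean, see \cite{ledoux}. In this paper we go in the opposite direction, from a logarithmic Sobolev inequality to the exact solution of an isoperimetric problem.

\subsection{The partitioning problem in Gaussian cylinders}
Let $B\subset\rr^m$ be open and connected, and let $n,m\geq1$. On $\Om:=\rr^n\times B$ we consider a probability density
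\begin{equation}\label{eq:f}
f(z,t)=\exp\big(\omega(t)-(|z|^2+|t|^2)/2\big),\qquad \omega\text{ continuous on }B.
\end{equation}
Any other Gaussian factor $e^{-c(|z|^2+|t|^2)}$ reduces to this one by a dilation. The measure is a product $\gamma_n\otimes\mu$, where $\mu=e^{-V}dt$ and $V+\omega-|t|^2/2$ is constant. We write $I_f$ and $I_\mu$ for the isoperimetric profiles of $(\Om,f)$ and $(B,\mu)$. A \emph{perpendicular half-space} is a set $\{\langle z,e\rangle<s\}\times B$. One of volume $v$ has perimeter $I(v)$, so these sets minimize exactly at the volumes in
\[
\G:=\{v\in(0,1)\,;\,I_f(v)=I(v)\}.
\]

Our starting point is a theorem of Rosales \cite[Thm.~5.3]{r14}: if $B\neq\rr$ is an interval and $\omega$ is smooth and concave, then perpendicular half-spaces are the only minimizers, for every volume. Brock, Chiacchio and Mercaldo \cite{bcm} extended it to products of one-dimensional contractions of $\gamma_1$, and Rosales \cite{r21} to cylinders over manifolds with a Bakry--\'Emery curvature bound. In all these results $I_\mu\geq I$. By the tensorization theorems of Barthe and Maurey \cite{bm} and Ros \cite{ros}, this inequality is equivalent to $\G=(0,1)$.

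Much less is known when it fails. E.~Milman \cite[Sect.~1.4]{mil} studied the uniform measure $\mu$ on $(0,T)$. He showed that $\G\cap(0,1/2]=(0,v_h]$, with $v_h=1/2$ for $T\leq\sqrt{2\pi}$ and $v_h=0$ for $T>\pi$, and left open whether $v_h>0$ in between. Under nonnegative Bakry--\'Emery curvature, Yu \cite{yu1} proved that the logarithmic Sobolev constant gives the small-volume \emph{asymptotics} of the profile of infinite products. In \cite{yu2} he identified the minimizers in powers of a measure near an interior volume where its profile touches a multiple of $I$.

\subsection{Results and proofs for arbitrary bases}
Let $\rho$ be the logarithmic Sobolev constant of $\mu$, normalized so that $\rho=1$ for $\gamma_m$, and let
\[
\beta:=\liminf_{p\to0}I_\mu(p)/I(p).
\]
If $\omega$ is concave and $B$ is convex, then $\rho\geq1$ and $\beta\geq1$ \cite{bl,bgl}. Our first main result (Theorem~\ref{th:small}) says that for small volumes these two numbers replace concavity.

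\begin{quotation}
\emph{If $\rho>1$ and $\beta>1$, then perpendicular half-spaces are the only minimizers for all small volumes. If $\rho<1$ or $\beta<1$, then they fail to minimize for arbitrarily small volumes. If $\mu$ is log-concave and $\rho>1$, then $\beta>1$ automatically, and the range of volumes depends only on $\rho$.}
\end{quotation}

No convexity, smoothness or symmetry is assumed in the first two assertions. The proof establishes Bobkov's inequality on $(B,\mu)$ for functions of small mean $v$. The values comparable to $v$ are handled by a logarithmic Sobolev inequality whose integrand grows linearly in the gradient. The larger values are handled by a calibration, which uses only $\beta$. A truncation of similar spirit appears in \cite{yu2}.

Uniqueness, and the information on larger volumes, come from Theorem~\ref{th:structure}.

\begin{quotation}
\emph{Every component of $(0,1)\setminus\G$ contains a volume where $I_\mu<I$. At an interior point of $\G$ where $I_\mu>I$, the only minimizers are perpendicular half-spaces.}
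\end{quotation}

In particular, the conclusion of Rosales' theorem holds if and only if $I_\mu>I$ on $(0,1)$. The argument computes the second variation along translations of the Gaussian factor, as in \cite{mr,r14,bbj}, and needs no regularity theory. For the uniform measure on an interval, the first assertion follows from the differential inequality for the profile in \cite{mil}.

\subsection{Results for slabs}
When $B$ is a bounded interval and $\omega$ is smooth on $\overline B$, we have $\beta=\infty$, and only $\rho=1$ remains undecided. Both answers occur there. Our second main result (Theorem~\ref{th:slab}) is a criterion without exceptions.

\begin{quotation}
\emph{In a slab, perpendicular half-spaces are the only minimizers for all small volumes if there is $\kappa>0$ such that
\begin{equation}\label{eq:Q}\tag{Q}
\Ent(G)+\kappa\Ent(G)^2\leq\frac12\int\frac{G'^2}{G}\,d\mu
\end{equation}
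for all positive $G\in C^1(\overline B)$ with $\int G\,d\mu=1$. If there is no such $\kappa$, then they do not minimize for any small volume.}
\end{quotation}

Remainders of this order occur in the degenerate stability theory of Sobolev inequalities \cite{frank}. The necessity of \eqref{eq:Q} rests on a sign: at a nonconstant extremal of the logarithmic Sobolev inequality, the next term in the expansion of the perimeter is always negative. For a class of even densities we show that \eqref{eq:Q} is just a bound on the spectral gap, and that $\G\cap(0,1/2]$ is an interval (Corollary~\ref{cor:even}).

We do not decide the case $\min\{\rho,\beta\}=1$ for unbounded intervals or for $m\geq2$. Also, outside the log-concave case our range of volumes comes from a compactness argument and is not explicit.

\subsection{Organization}
Section~\ref{sec:prel} collects the standard tools. Section~\ref{sec:var} contains the variational argument. Section~\ref{sec:small} treats small volumes for a general base, and Section~\ref{sec:slab} treats slabs.

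\section{Preliminaries}\label{sec:prel}

\subsection{Weighted perimeter}
We write $|E|_f:=\int_Ef$, and we identify sets that differ by a null set. The perimeter $P_f(E)$ is the integral of $f$ over the reduced boundary $\partial^*E\cap\Om$. Equivalently, it is the infimum of $\liminf\int|\nabla G_k|f$ over smooth $G_k:\Om\to[0,1]$ converging to $1_E$ in $L^1(f)$. The perimeter $P_\mu$ in $B$ is defined in the same way. For slicing, coarea and compactness we refer to \cite{afp}.

The total mass is finite, so minimizers exist for all volumes, and $I_f$ and $I_\mu$ are lower semicontinuous. Adding or removing a small ball shows that $I_f$ is continuous. Testing with half-spaces and with sets $\rr^n\times F$ gives $I_f\leq\min\{I,I_\mu\}$. Thus $I_f$ tends to $0$ at both endpoints, and $\G$ is relatively closed and symmetric about $1/2$.

\subsection{The Gaussian profile and symmetrization}
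We shall use that $I'=-\Phi^{-1}$, that $II''=-1$, and that
\[
I(v)\sim vI'(v)\sim v\sqrt{2\log(1/v)}\qquad\text{as }v\to0.
\]
Put $j_v(g):=I(vg)/(vI'(v))$. By concavity of $I$, as $v\to0$ we have, uniformly for $g$ in a bounded subset of $[0,\infty)$,
\begin{equation}\label{eq:j}
(1-o(1))\,g\leq j_v(g)\leq g+o(1).
\end{equation}

For $h\in W^{1,1}_{\rm loc}(B)$ with values in $[0,1]$, let
\[
\F(h):=\int\sqrt{I(h)^2+|\nabla h|^2}\,d\mu .
\]
The set $E_h:=\{\Phi(z_1)<h(t)\}$ has volume $\int h\,d\mu$ and perimeter $\F(h)$. The next lemma is Ehrhard symmetrization, in the form of \cite{bm}.

\begin{lemma}\label{lem:sym}
Let $P_f(E)<\infty$ and $h(t):=\gamma_n\{z\,;\,(z,t)\in E\}$. There are $h_k\to h$ in $L^1(\mu)$ with $\limsup\F(h_k)\leq P_f(E)$. In particular $P_f(E_h)\leq P_f(E)$, and $I_f$ does not depend on $n$.
\end{lemma}

\begin{proof}
Take $G_k\to1_E$ with $\int|\nabla G_k|f\to P_f(E)$, and put $h_k:=\int G_k\,d\gamma_n(z)$. Bobkov's inequality $I(\int G\,d\gamma_n)\leq\int\sqrt{I(G)^2+|\nabla_zG|^2}\,d\gamma_n$ from \cite{bob97} and Minkowski's inequality give
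\[
\F(h_k)\leq\int\sqrt{I(G_k)^2+|\nabla G_k|^2}\,f\leq\int I(G_k)f+\int|\nabla G_k|f\longrightarrow P_f(E).
\]
The rest follows from the lower semicontinuity of the perimeter.
\end{proof}

\subsection{Logarithmic Sobolev inequalities}
Let $\Ent(G):=\int G\log G\,d\mu-\int G\,d\mu\,\log\int G\,d\mu$. We define $\rho\geq0$ as the best constant in
\begin{equation}\label{eq:lsi}
\rho\Ent(G)\leq\frac12\int\frac{|\nabla G|^2}{G}\,d\mu,
\end{equation}
where $G$ is bounded between two positive constants. By the Meyers--Serrin theorem, it does not matter whether $G$ is smooth or only in $W^{1,1}_{\rm loc}$. The spectral gap $\la_1$ is the best constant in $\la_1\int g^2d\mu\leq\int|\nabla g|^2d\mu$ for $g$ of mean zero. Linearizing \eqref{eq:lsi} gives $\la_1\geq\rho$.

Suppose that $\mu$ is log-concave, that is, $B$ and $V$ are convex. Then Lipschitz functions are dense in $W^{1,1}(\mu)$. For bounded Lipschitz $G$, the Neumann heat semigroup $H_\tau$ of $\mu$ satisfies
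\begin{equation}\label{eq:heat}
\begin{gathered}
|\nabla H_\tau G|\leq H_\tau|\nabla G|,\qquad |\nabla H_\tau G|\leq\|G\|_\infty/\sqrt{2\tau},\\
I(H_\tau G)\leq H_\tau\sqrt{I(G)^2+2\tau|\nabla G|^2}\quad\text{if }0\leq G\leq1.
\end{gathered}
\end{equation}
See \cite{bl,bgl}, and \cite{savare,am} for the nonsmooth case. By Gross' theorem, $\|H_\tau G\|_q\leq\|G\|_{q_0}$ whenever $1<q_0\leq q\leq1+e^{2\rho\tau}(q_0-1)$.

\section{Isoperimetric sets: variations in the Gaussian factor}\label{sec:var}

\begin{proposition}\label{prop:locmin}
Suppose that $I_f-I$ has a local minimum at $v\in(0,1)$, and let $E$ be a minimizer of volume $v$.
\begin{itemize}
\item[(i)] If $I_f(v)<I(v)$, then $E=\rr^n\times F$ for some $F\subset B$.
\item[(ii)] If $I_f(v)=I(v)<I_\mu(v)$, then $E$ is a perpendicular half-space.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a_f$ be the weighted area measure on $\partial^*E\cap\Om$, and let $N$ be the outer normal. Fix a unit vector $e\in\rr^n$ and put
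\[
x:=\langle z,e\rangle,\qquad\nu:=\langle N,(e,0)\rangle,\qquad\sigma:=\sqrt{1-\nu^2},\qquad\la:=I'(v).
\]
For $\zeta\in C_c^\infty(\rr)$ and small $s$, let $E_s$ be the image of $E$ under $(z,t)\mapsto(z+s\zeta(x)e,t)$. The area formula and integration along the lines parallel to $e$ give
\begin{align*}
P_f(E_s)&=\int\frac{\var(x+s\zeta)}{\var(x)}\sqrt{\nu^2+(1+s\zeta')^2\sigma^2}\,da_f,\\
|E_s|_f&=v+\int\frac{\Phi(x+s\zeta)-\Phi(x)}{\var(x)}\,\nu\,da_f.
\end{align*}
The function $P_f(E_s)-I(|E_s|_f)$ has a local minimum at $s=0$. Its first two derivatives yield
\begin{gather}
\int\big(\sigma^2\zeta'-(x+\la\nu)\zeta\big)\,da_f=0,\label{eq:first}\\
\int\big((x^2-1+\la\nu x)\zeta^2-2\sigma^2x\zeta\zeta'+\nu^2\sigma^2\zeta'^2\big)\,da_f+\frac1{I(v)}\Big(\int\nu\zeta\,da_f\Big)^2\geq0.\notag
\end{gather}
By \eqref{eq:first} with $x\zeta^2$ in place of $\zeta$, the first integral in the second line equals $\int\nu^2(\sigma^2\zeta'^2-\zeta^2)\,da_f$. Letting $\zeta\uparrow1$ with $\|\zeta'\|_\infty\to0$, we obtain
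\begin{equation}\label{eq:cs}
I(v)\int\nu^2\,da_f\leq\Big(\int\nu\,da_f\Big)^2\leq I_f(v)\int\nu^2\,da_f.
\end{equation}
In case (i) this forces $\nu=0$ for every $e$, so $1_E$ does not depend on $z$.

In case (ii) equality holds in \eqref{eq:cs}, so the $\rr^n$-component of $N$ is a constant vector. Choose $e$ so that this vector is $\nu e$ with $0\leq\nu\leq1$. Then $1_E$ depends only on $(x,t)$, and we may take $n=1$. If $\nu=1$, then $1_E$ is nonincreasing in $x$ and, as $B$ is connected, independent of $t$. This is the claim. The value $\nu=0$ is excluded by $I_\mu(v)>I(v)$.

Suppose finally that $0<\nu<1$. By \eqref{eq:first}, the $x$-marginal of $a_f$ is Gaussian, with mean $-\la\nu$, variance $\sigma^2$ and mass $I(v)=\var(\la)$. Its density is therefore $\var(x)\var(y)/\sigma$, where $y:=(\nu x+\la)/\sigma$. Slicing shows that the sets $E^x:=\{t\,;\,(x,t)\in E\}$ satisfy
\[
P_\mu(E^x)=\var(y)\quad\text{a.e.},\qquad\frac{d}{dx}\,\mu(E^x)=-\frac\nu\sigma\,\var(y).
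\]
Hence $\mu(E^x)=\Phi(-y)$ and $I_\mu\leq I$ almost everywhere. By lower semicontinuity $I_\mu(v)\leq I(v)$, a contradiction.
\end{proof}

\begin{theorem}[Structure of $\G$]\label{th:structure}
For any density as in \eqref{eq:f} the following hold.
\begin{itemize}
\item[(i)] Every component of $(0,1)\setminus\G$ contains a point where $I_\mu<I$.
\item[(ii)] If $v$ is an interior point of $\G$ and $I_\mu(v)>I(v)$, then perpendicular half-spaces are the only minimizers of volume $v$.
\item[(iii)] They are the only minimizers for every volume if and only if $I_\mu>I$ on $(0,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
On a component of $(0,1)\setminus\G$, the function $I_f-I$ is negative and tends to $0$ at both ends. At a minimum point, Proposition~\ref{prop:locmin}~(i) gives $I_\mu=I_f<I$. Statement (ii) is Proposition~\ref{prop:locmin}~(ii). Together they give the sufficiency in (iii). Conversely, if $I_\mu(v)\leq I(v)$, then some set $\rr^n\times F$ of volume $v$ has perimeter at most $I(v)$.
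\end{proof}

For $\omega$ smooth and concave on an interval $B\neq\rr$, the inequality $I_\mu>I$ follows from \cite{bob96} and \cite[Prop.~5.1]{r14}. So (iii) contains \cite[Thm.~5.3]{r14}.

\section{Characterization of minimizers of small volume}\label{sec:small}

\subsection{A logarithmic Sobolev inequality with linear growth}
The functional $\F$ grows only linearly in $\nabla h$, so \eqref{eq:lsi} cannot be applied directly. For functions confined to a fixed range, the loss is arbitrarily small.

\begin{lemma}\label{lem:linear}
Suppose that $\beta>0$, $0<\rho'<\rho$ and $0<\eta<A$. There is $\eps_0>0$ such that every $G\in W^{1,1}_{\rm loc}(B)$ with $\eta\leq G\leq A$ satisfies
\[
\rho'\Ent(G)\leq\int\frac{|\nabla G|^2}{2G+\eps_0|\nabla G|}\,d\mu.
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $G_i$ and $\eps_i\to0$, $\eps_i\leq1$. Write $G_i=c_i+s_ik_i$, with $\int k_i\,d\mu=0$, $\int k_i^2\,d\mu=1$ and $0<s_i\leq A$. Put
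\[
\Theta(c,G):=\int_0^1\frac{(1-\tau)\,d\tau}{c+\tau(G-c)}.
\]
By Taylor's formula $\Ent(G_i)=s_i^2\int k_i^2\,\Theta(c_i,G_i)\,d\mu$, so
\begin{equation}\label{eq:Yi}
\int Y_i\,d\mu<\rho'\int k_i^2\,\Theta(c_i,G_i)\,d\mu\leq\frac{\rho'}{2\eta},\qquad\text{where }Y_i:=\frac{|\nabla k_i|^2}{2G_i+\eps_is_i|\nabla k_i|}.
\end{equation}
We have $s_i(1+|k_i|)\leq2A$. Distinguishing whether or not $|\nabla k_i|\leq1+|k_i|$, we get
\[
(1+|k_i|)\,|\nabla k_i|\leq(1+|k_i|)^2+4AY_i.
\]
Thus $k_i$ and $k_i^2$ are bounded in $W^{1,1}(\mu)$. Along a subsequence, $k_i\to k$ almost everywhere and in $L^1_{\rm loc}$, while $c_i\to c$ and $s_i\to s$. Since $\mu\{k_i^2>M\}\leq1/M$, the coarea formula gives
\[
\int(k_i^2-M)_+\,d\mu\leq\sup_{p\leq1/M}\frac{p}{I_\mu(p)}\int|\nabla k_i^2|\,d\mu.
\]
As $\beta>0$, this tends to $0$ as $M\to\infty$, uniformly in $i$. Hence $k_i\to k$ in $L^2(\mu)$. In particular $\int k\,d\mu=0$ and $\int k^2d\mu=1$. Let $G:=c+sk$.

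For $X\in C_c^\infty(B,\rr^m)$ and large $i$, maximizing a quadratic polynomial in $|\nabla k_i|$ shows that
\[
Y_i\geq\langle X,\nabla k_i\rangle-\frac{G_i|X|^2}{2(1-\eps_is_i|X|)}.
\]
We insert this in \eqref{eq:Yi}, let $i\to\infty$, and take the supremum over $X$. It follows that $k\in W^{1,2}_{\rm loc}$ and
\[
\int\frac{|\nabla k|^2}{2G}\,d\mu\leq\rho'\int k^2\,\Theta(c,G)\,d\mu.
\]
If $s>0$, multiplying by $s^2$ contradicts \eqref{eq:lsi}. If $s=0$, the inequality reads $\int|\nabla k|^2d\mu\leq\rho'$, which contradicts $\la_1\geq\rho$.
\end{proof}

For log-concave measures, the heat flow replaces compactness. Part (i) below is a form of the asymptotic lower bound of Yu \cite{yu1}. We include a proof, by the semigroup method of \cite{bl}, because we need its uniformity.

\begin{lemma}\label{lem:logconcave}
Let $\mu$ be log-concave with $\rho\geq\rho_0>0$.
\begin{itemize}
\item[(i)] For $0<\beta_0<\sqrt{\rho_0}$ there is $p_0=p_0(\beta_0,\rho_0)>0$ such that $I_\mu(p)\geq\beta_0\,p\sqrt{2\log(1/p)}$ for $p\leq p_0$.
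\item[(ii)] If $\rho'<\rho_0$, the number $\eps_0$ in Lemma~\ref{lem:linear} can be chosen to depend only on $\rho'$, $\rho_0$, $\eta$ and $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\tau,\alpha>0$ and $q_0>1$ with $2\tau\beta_0^2<\alpha<(1-e^{-2\rho_0\tau})/q_0$, and put $q:=1+e^{2\rho_0\tau}(q_0-1)$. Let $\mu(F)=p$ and $h:=H_\tau1_F$. By hypercontractivity,
\[
\int_{\{h>p^\alpha\}}h\,d\mu\leq p^{\alpha(1-q)+q/q_0}=p^{1+\vartheta},\qquad\vartheta:=(q-1)\Big(\frac{1-e^{-2\rho_0\tau}}{q_0}-\alpha\Big)>0.
\]
Apply the last inequality in \eqref{eq:heat} to approximations of $1_F$. Since $I(y)/y$ is decreasing,
\[
\sqrt{2\tau}\,P_\mu(F)\geq\int I(h)\,d\mu\geq p^{-\alpha}I(p^\alpha)\,(p-p^{1+\vartheta})\sim p\sqrt{2\alpha\log(1/p)}\quad\text{as }p\to0.
\]

(ii) We may take $G$ Lipschitz. Let $Y(G)$ be the right-hand side in Lemma~\ref{lem:linear}. Its integrand is convex in $(G,|\nabla G|)$ and increasing in $|\nabla G|$. Hence \eqref{eq:heat} and Jensen's inequality give $Y(H_sG)\leq Y(G)$, and then
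\[
\int\frac{|\nabla H_sG|^2}{H_sG}\,d\mu\leq\Big(2+\frac{\eps_0A}{\eta\sqrt{2s}}\Big)Y(G).
\]
The left-hand side is $-\frac{d}{ds}\Ent(H_sG)$. Integrating over $(0,\tau)$ and applying \eqref{eq:lsi} to $H_\tau G$, we get
\[
\Ent(G)\leq\Big(\frac1{\rho_0}+\frac{\eps_0A}{2\rho_0\eta\sqrt{2\tau}}+2\tau+\frac{\eps_0A\sqrt{2\tau}}{\eta}\Big)Y(G).
\]
It remains to choose first $\tau$ and then $\eps_0$ small.
\end{proof}

\subsection{Bobkov's inequality for functions of small mean}

\begin{proposition}\label{prop:bobkov}
If $\rho>1$ and $\beta>1$, there is $\eps>0$ such that $\F(h)\geq I(v)$ whenever $v:=\int h\,d\mu\in(0,\eps)$. If $\mu$ is log-concave and $\rho\geq\rho_0>1$, then $\eps$ depends only on $\rho_0$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/3]$ and $p_0>0$ such that $1+3\delta<\rho$ and
\begin{equation}\label{eq:tail}
I_\mu(p)\geq(1+5\delta)\,p\sqrt{2\log(1/p)}\qquad\text{for }p\leq p_0.
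\end{equation}
Fix $K\geq1/p_0$ with $\log K\geq3/\delta$. Let $\la:=I'(v)$, and take $v$ so small that $\la\geq4$, $K^2v\leq1/4$ and $I(v)\leq2\la v$. Put $D(y):=I(v)+\la(y-v)-I(y)\geq0$ and
\[
R:=\int D(h)\,d\mu=I(v)-\int I(h)\,d\mu,\qquad T:=\F(h)-\int I(h)\,d\mu.
\]
We must prove that $T\geq R$.

\emph{Step 1: choice of a level.} Let $p(y):=\mu\{h>y\}$, so that $p(y)\leq v/y$. For $y\geq v$ we have $I(y)\leq2\la y$, and therefore
\begin{equation}\label{eq:Dprime}
D'(y)=\la-I'(y)=\int_v^y\frac{ds}{I(s)}\geq\frac{\log(y/v)}{2\la}.
\end{equation}
Since $\int_v^1D'p\,dy\leq R$, there is $y_0\in[Kv,K^2v]$ with
\begin{equation}\label{eq:level}
y_0\,D'(y_0)\,p(y_0)\leq R/\log K.
\end{equation}
Write $R=R_1+R_2$, with $R_1:=\int D(\min\{h,y_0\})\,d\mu$ and $R_2:=\int_{y_0}^1D'p\,dy$. Write $T=T_1+T_2$, where the two terms are the contributions of $\{h\leq y_0\}$ and $\{h>y_0\}$.

\emph{Step 2: large values.} For $y\geq y_0$ define
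\[
L:=\max\{I'(y),0\},\qquad r:=\sqrt{\la^2-L^2},\qquad W:=(1-L/\la)\,I(y).
\]
By \eqref{eq:Dprime}, $r^2\geq\la(\la-L)\geq\frac12\log K\geq1/\delta$. As $\Phi(-x)/\var(x)$ is decreasing, we also have
\[
p(y)\leq v/y\leq\Phi(-\la)/\Phi(-L)\leq e^{-r^2/2}.
\]
Hence \eqref{eq:tail} gives $I_\mu(p(y))\geq(1+5\delta)\,r\,p(y)$. Differentiation shows that $W'+D'$ equals $(r^2+1)/\la$ for $y<1/2$, and $r^2/\la$ for $y>1/2$. Moreover, $W(y_0)\leq2y_0D'(y_0)$.

By the Cauchy--Schwarz inequality, on $\{h>y_0\}$ we have
\[
\sqrt{I(h)^2+|\nabla h|^2}-I(h)\geq\frac{r(h)}\la\,|\nabla h|-W(h).
\]
The coarea formula and \eqref{eq:level} then yield
\[
T_2\geq\int_{y_0}^1\Big((1+5\delta)\frac{r^2}\la-W'\Big)p\,dy-W(y_0)p(y_0)\geq R_2+4\delta\int_{y_0}^1\frac{r^2}{\la}\,p\,dy-\frac{2R}{\log K}.
\]
Now $D'\leq r^2/\la+\max\{-I',0\}$. Since $p$ is nonincreasing and $\la\geq4$,
\[
\int_{1/2}^1|I'|\,p\,dy\leq\frac{p(1/2)}2\leq\int_{1/4}^{1/2}(\la-L)\,p\,dy\leq\int_{y_0}^1\frac{r^2}\la\,p\,dy.
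\]
Thus $R_2\leq2\int_{y_0}^1(r^2/\la)\,p\,dy$, and we conclude that
\begin{equation}\label{eq:T2}
T_2\geq(1+2\delta)R_2-2R/\log K.
\end{equation}

\emph{Step 3: bounded values.} Let $g:=\min\{h,y_0\}/v$, which takes values in $[0,K^2]$, and write $\int g\,d\mu=1-d$. By \eqref{eq:Dprime},
\begin{equation}\label{eq:d}
0\leq d=\frac1v\int_{y_0}^1p\,dy\leq\frac\la v\,\frac{2R}{\log K}.
\end{equation}
For $\eta\geq0$ put
\[
\Lambda_\eta(g):=(g+\eta)\log\frac{g+\eta}{1+\eta}-g+1=(g-1)^2\int_0^1\frac{(1-\tau)\,d\tau}{\eta+1+\tau(g-1)}.
\]
The last integral is a continuous function of $(g,\eta)\in[0,K^2]\times[0,1]$ with values in $(0,1]$. Similarly,
\begin{equation}\label{eq:Dvg}
\frac\la v\,D(vg)=(g-1)^2\int_0^1\frac{(1-\tau)\,d\tau}{j_v(1+\tau(g-1))}.
\end{equation}
By \eqref{eq:j} we can fix $\eta\in(0,1)$, depending only on $\delta$ and $K$, such that for all small $v$
\[
(1+2\delta)\frac\la v\,D(vg)\leq(1+3\delta)\Lambda_\eta(g)\quad\text{and}\quad j_v(g)\leq g+\eta\qquad\text{on }[0,K^2].
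\]
We apply Lemma~\ref{lem:linear} to $G:=g+\eta$, with $\rho'=1+3\delta$ and $A=K^2+1$. If $1/\la\leq\eps_0$, then
\[
\frac\la v\,T_1\geq\int\frac{|\nabla g|^2}{2j_v(g)+|\nabla g|/\la}\,d\mu\geq(1+3\delta)\Ent(g+\eta).
\]
Now $\Ent(g+\eta)=\int\Lambda_\eta(g)\,d\mu-\Lambda_\eta(1-d)$ and $\Lambda_\eta(1-d)\leq d$. With \eqref{eq:d} this gives
\[
T_1\geq(1+2\delta)R_1-4R/\log K.
\]
Adding \eqref{eq:T2}, we get $T\geq(1+2\delta-6/\log K)R\geq R$.

The smallness required of $v$ depends only on $\delta$, $p_0$ and $\eps_0$. In the log-concave case, Lemma~\ref{lem:logconcave} lets us choose these in terms of $\rho_0$.
\end{proof}

\begin{theorem}[Minimizers of small volume]\label{th:small}
Let $f$ be any density as in \eqref{eq:f}.
\begin{itemize}
\item[(i)] If $\rho>1$ and $\beta>1$, there is $\eps>0$ such that perpendicular half-spaces are the only minimizers for every volume in $(0,\eps)$.
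\item[(ii)] If $\rho<1$, they do not minimize for any sufficiently small volume. If $\beta<1$, they fail to minimize along a sequence of volumes tending to $0$.
\item[(iii)] If $\mu$ is log-concave, then $\beta\geq\sqrt\rho$. If in addition $\rho\geq\rho_0>1$, then \emph{(i)} holds with $\eps$ depending only on $\rho_0$, and not on $n$, $m$, $B$ or $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), Proposition~\ref{prop:bobkov} and Lemma~\ref{lem:sym} give $(0,\eps)\subset\G$. By \eqref{eq:tail} we may decrease $\eps$ so that $I_\mu>I$ on $(0,\eps)$. Uniqueness then follows from Theorem~\ref{th:structure}~(ii). The same argument, with Lemma~\ref{lem:logconcave}, proves (iii).

If $\rho<1$, take $G$ between two positive constants with $\int G\,d\mu=1$ and $\frac12\int|\nabla G|^2/G\,d\mu<\Ent(G)$. By \eqref{eq:j} and \eqref{eq:Dvg}, with $\la=I'(v)$,
\[
\frac\la v\big(\F(vG)-I(v)\big)\leq\int\Big(\frac{|\nabla G|^2}{2j_v(G)}-\frac\la vD(vG)\Big)d\mu\longrightarrow\frac12\int\frac{|\nabla G|^2}G\,d\mu-\Ent(G)<0
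\]
as $v\to0$. The assertion about $\beta$ follows from $I_f\leq I_\mu$.
\end{proof}

\begin{remark}
If $B$ is a bounded Lipschitz domain and $\omega$ is bounded, then $\beta=\infty$, and only $\rho$ matters. In general $\beta$ is not controlled by $\rho$. One can lower a Gaussian density on $\rr$, on a sequence of very short intervals, so that $\beta=0$. By the criterion of Bobkov and G\"otze \cite{bg}, if the intervals are short enough then $\rho$ changes at most by a universal factor.
\end{remark}

\section{Characterization of the isoperimetric half-spaces in a slab}\label{sec:slab}

In this section $B=(a,b)$ is bounded and $V\in C^\infty[a,b]$. By Lemma~\ref{lem:sym}, we may take $n=1$ when we determine $\G$. The letter $C$ denotes positive constants that do not depend on the parameters $\la$ and $i$ below. We write $\mathcal L\xi:=\xi''-V'\xi'$, $\|\xi\|:=\|\xi\|_{C^1[a,b]}$, and
\[
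\Delta(\xi):=\frac12\int\xi'^2e^\xi\,d\mu-\Ent(e^\xi).
\]
Then $\Delta(\xi+y)=e^y\Delta(\xi)$ for constant $y$. Condition \eqref{eq:Q} says that $\Delta(\xi)\geq\kappa\Ent(e^\xi)^2$ when $\int e^\xi d\mu=1$.

\subsection{Graphs of large mean curvature}
For $\la\geq1$, let $e_\la(y):=\exp(y-y^2/2\la^2)$ and $M_\la(y):=\int_0^ye_\la(s)\,ds$.

\begin{lemma}\label{lem:expansion}
Let $\|\xi\|\leq C$ and $\int M_\la(\xi)\,d\mu=0$. Then $E:=\{z<-\la+\xi(t)/\la\}$ has volume $\Phi(-\la)$, and
\[
\frac{\la^2}{\var(\la)}\big(P_f(E)-\var(\la)\big)=\Delta(\xi)+\la^{-2}S(\xi)+O(\la^{-4}\|\xi\|^6),
\]
where
\[
S(\xi):=\int\Big(\frac12\int_0^\xi s^3e^s\,ds-\frac14\,\xi^2\xi'^2e^\xi-\frac18\,\xi'^4e^\xi\Big)d\mu.
\]
\end{lemma}

\begin{proof}
We have $\Phi(-\la+y/\la)=\Phi(-\la)+\var(\la)M_\la(y)/\la$, which gives the volume. Also,
\[
\frac{\var(-\la+y/\la)}{\var(\la)}=e_\la(y)=1+M_\la(y)-\la^{-2}\int_0^yse_\la(s)\,ds.
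\]
So the left-hand side in the statement equals
\[
\int\Big(\la^2e_\la(\xi)\big(\sqrt{1+\xi'^2/\la^2}-1\big)-\int_0^\xi se_\la(s)\,ds\Big)d\mu.
\]
We expand the integrand in powers of $\la^{-2}$. The constraint gives $Z:=\int e^\xi d\mu=1+O(\la^{-2}\|\xi\|^3)$. Hence
\[
\int\!\!\int_0^\xi se^s\,ds\,d\mu=\Ent(e^\xi)+Z\log Z-Z+1=\Ent(e^\xi)+O(\la^{-4}\|\xi\|^6),
\]
and the formula follows.
\end{proof}

Let $E=E_h$ be a minimizer in $\rr\times(a,b)$. Its interior boundary is a closed, smooth, embedded curve, possibly disconnected. It meets $\partial\Om$ orthogonally and has constant weighted curvature $\la$, see \cite[Thm.~3.2 and Lem.~4.1]{r14}. Since $E$ is a subgraph, its outer normal is $(\cos\theta,-\sin\theta)$ with $|\theta|\leq\pi/2$. In arclength $s$,
\begin{equation}\label{eq:curve}
\dot z=\sin\theta,\qquad\dot t=\cos\theta,\qquad\dot\theta=V'(t)\sin\theta-z\cos\theta-\la,
\end{equation}
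and $\theta=0$ on $\partial\Om$. If $E$ has volume $v$, the first variation gives
\begin{equation}\label{eq:support}
I_f(v+y)\leq I_f(v)+\la y+o(y).
\end{equation}

\begin{lemma}[Slope estimate]\label{lem:slope}
If $E$ is not of the form $\rr\times F$ and $\la$ is large, then $E=\{z<u(t)\}$ with $u\in C^\infty[a,b]$, and
\[
|u'|+|u+\la|\leq C/\la,\qquad\max u'^2\leq C\int u'^2\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $\Delta_f:=f^{-1}\partial_s(f\partial_s)$ along the curve. From \eqref{eq:curve} we get
\[
\Delta_f\theta=(V''-1)\sin\theta\cos\theta,\qquad\Delta_ft=\la\sin\theta-V'.
\]
By uniqueness for the first equation, a component on which $|\theta|$ reaches $\pi/2$ is a line $t=\text{const}$. So there is a component $\Gamma$ on which $|\theta|<\pi/2$.

Fix $K>2\|V''-1\|_\infty$ and let $\Psi:=\theta+Kt/\la$. Then $\Delta_f\Psi>0$ wherever $\sin\theta>2\|V'\|_\infty/\la$. For $C$ large, this holds on the set $\{\Psi>C/\la\}\subset\Gamma$, which contains no endpoint of $\Gamma$. Suppose that this set is nonempty. As $f\dot\Psi$ is strictly increasing on it, we have $\dot\Psi\neq0$ at one of its points. Follow $\Gamma$ from that point in the direction in which $\Psi$ increases. We never leave the set, so the arc has infinite length, and $|\dot\Psi|\geq\text{const}/f$ along it. But $\int f\,ds<\infty$ implies $\int ds/f=\infty$, whereas $\Psi$ is bounded. Hence $\Psi\leq C/\la$. The same argument applies to $-\Psi$, so $|\theta|\leq C/\la$.

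Thus $\Gamma$ is the graph of a function $u$ on $[a,b]$ with $|u'|\leq C/\la$, and $E=\{z<u(t)\}$. As a function of $t$, the quantity $\sigma:=\sin\theta$ satisfies $\sigma'=V'\sigma-u\cos\theta-\la$. By Rolle's theorem $\sigma'$ vanishes somewhere. At that point $|u+\la|\leq C/\la$, and so this holds everywhere. Differentiating, we get
\[
\sigma''-(V'+u\tan\theta)\,\sigma'+(1-V'')\,\sigma=0,
\]
a linear equation with bounded coefficients. Gronwall's lemma, started at a maximum point of $|\sigma|$, gives $|\sigma'|\leq C\max|\sigma|$. So $|\sigma|\geq\frac12\max|\sigma|$ on an interval of length $1/C$, which proves the last inequality.
\end{proof}

\subsection{The criterion}
When \eqref{eq:Q} fails, a penalized problem supplies regular competitors.

\begin{lemma}\label{lem:penal}
If \eqref{eq:Q} fails for every $\kappa>0$, then there are nonconstant smooth functions $\xi_i$, converging in $C^2[a,b]$, such that $\int e^{\xi_i}d\mu=1$, $\xi_i'(a)=\xi_i'(b)=0$, and
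\begin{equation}\label{eq:penal}
\Delta(\xi_i)<\frac{\Ent(e^{\xi_i})^2}{i},\qquad\mathcal L\xi_i+\frac{\xi_i'^2}2+\kappa_i\xi_i=\alpha_i.
\end{equation}
Here $\kappa_i:=1+\frac2i\Ent(e^{\xi_i})$ and $\alpha_i:=\kappa_i\Ent(e^{\xi_i})-\frac12\int\xi_i'^2e^{\xi_i}d\mu$.
\end{lemma}

\begin{proof}
Minimize $2\int\phi'^2d\mu-\Ent(\phi^2)-\Ent(\phi^2)^2/i$ over $\phi\in H^1$ with $\int\phi^2d\mu=1$. The infimum is negative. Since $\Ent(\phi^2)\leq\log\|\phi\|_\infty^2\leq\log(C+C\int\phi'^2d\mu)$, it is attained at some $\phi_i\geq0$, and these minimizers are bounded in $H^1$. They solve
\[
\mathcal L\phi_i+\kappa_i\phi_i\log\phi_i=\tfrac12\alpha_i\phi_i
\]
with Neumann conditions, where $\alpha_i$ is found by multiplying by $\phi_i$ and integrating. Hence a subsequence converges in $C^2$ to a solution of an equation of the same form. A nonnegative solution with a zero vanishes identically, by Osgood's uniqueness theorem. So the $\phi_i$ and their limit are positive, and we take $\xi_i:=2\log\phi_i$.
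\end{proof}

\begin{theorem}[Slabs]\label{th:slab}
Let $\Om=\rr^n\times(a,b)$ be a slab, with a density as in \eqref{eq:f} and any $\omega\in C^\infty[a,b]$. There is $\eps>0$ with the following property.
\begin{itemize}
\item[(i)] If \eqref{eq:Q} holds for some $\kappa>0$, then perpendicular half-spaces are the only minimizers for every volume in $(0,\eps)$.
\item[(ii)] Otherwise they are not minimizers for any volume in $(0,\eps)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $I_\mu\geq\min e^{-V}$, so $I_\mu>I$ on some interval $(0,\eps]$. By Theorem~\ref{th:structure}, the claim holds unless $I_f<I$ on all of $(0,\eps)$. Assume the latter.

The monotone map that sends $\gamma_1$ to $\mu$ is Lipschitz, so $I_f\geq I/C$. Therefore $I_f(v)/v\to\infty$ as $v\to0$. Since $I_f$ is continuous and tends to $0$, its upper right derivative is not bounded above on $(0,\eps)$. By \eqref{eq:support} and Lemma~\ref{lem:sym}, there are minimizers $E=E_h$ of volume $v<\eps$ whose curvature $\la$ is arbitrarily large. They are not of the form $\rr\times F$, so Lemma~\ref{lem:slope} applies.

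Let $\la_0:=I'(v)$. The function $u$ takes the value $-\la_0$, so $|\la-\la_0|\leq C/\la$. Then $\xi:=\la_0(u+\la_0)$ vanishes somewhere and satisfies
\[
\int M_{\la_0}(\xi)\,d\mu=0,\qquad\|\xi\|\leq C,\qquad\|\xi\|^2\leq C\int\xi'^2e^\xi\,d\mu.
\]
If $\Ent(e^\xi)\leq\frac14\int\xi'^2e^\xi d\mu$, then $\Delta(\xi)\geq\|\xi\|^2/C$. Otherwise $\Ent(e^\xi)\geq\|\xi\|^2/C$, and we apply \eqref{eq:Q}. In both cases $\Delta(\xi)\geq\|\xi\|^4/C$. As $|S(\xi)|\leq C\|\xi\|^4$, Lemma~\ref{lem:expansion} gives $P_f(E)\geq I(v)$ for large $\la$, a contradiction.

(ii) By Theorem~\ref{th:small}~(ii) we may assume that $\rho\geq1$, that is, $\Delta\geq0$. Let $\xi$ be the limit of the functions $\xi_i$ in Lemma~\ref{lem:penal}. Then $\Delta(\xi)=0$, $\int e^\xi d\mu=1$, and $\mathcal L\xi+\xi'^2/2+\xi=0$ with Neumann conditions.

\emph{Case 1: $\xi\not\equiv0$.} Write $\langle\cdot\rangle$ for the mean with respect to $e^\xi\mu$. Multiplying the equation by $U(\xi)e^\xi$ and integrating, we get
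\[
\big\langle(U'(\xi)+U(\xi)/2)\,\xi'^2\big\rangle=\big\langle\xi\,U(\xi)\big\rangle
\]
for every smooth $U$. The choices $U=1$ and $U(y)=y^2/2-2y+4$ give
\[
\langle\xi'^2\rangle=2\langle\xi\rangle,\qquad\tfrac14\langle\xi^2\xi'^2\rangle=\langle\tfrac12\xi^3-2\xi^2+4\xi\rangle.
\]
The first term of $S(\xi)$ equals $\langle\frac12\xi^3-\frac32\xi^2+3\xi\rangle$. Moreover $\xi'^2$ is not constant, since it vanishes at $a$. Thus $\langle\xi'^4\rangle>4\langle\xi\rangle^2$, and
\begin{equation}\label{eq:S}
S(\xi)=\tfrac12\langle\xi^2\rangle-\langle\xi\rangle-\tfrac18\langle\xi'^4\rangle<\tfrac12\big(\langle\xi^2\rangle-\langle\xi\rangle^2\big)-\langle\xi\rangle.
\end{equation}
Now let $Z(\tau):=\langle e^{\tau\xi}\rangle$. The choice $U(y)=e^{\tau y}$ gives $(\tau+\frac12)\langle\xi'^2e^{\tau\xi}\rangle=Z'(\tau)$. Hence
\begin{align*}
0\leq\Delta((1+\tau)\xi)&=Z\log Z-\frac{\tau(1+\tau)}{1+2\tau}\,Z'\\
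&=\tau^2\Big(\langle\xi\rangle-\tfrac12\big(\langle\xi^2\rangle-\langle\xi\rangle^2\big)\Big)+O(\tau^3).
\end{align*}
Together with \eqref{eq:S}, this shows that $S(\xi)<0$.

Choose constants $y_\la$ with $\int M_\la(\xi+y_\la)\,d\mu=0$. Then $y_\la\to0$ as $\la\to\infty$, and $\Delta(\xi+y_\la)=0$. By Lemma~\ref{lem:expansion}, $\Phi(-\la)\notin\G$ for all large $\la$.

\emph{Case 2: $\xi\equiv0$.} Let $\eps_i:=\|\xi_i\|\to0$. Then $\Ent(e^{\xi_i})$ and $\alpha_i$ are $O(\eps_i^2)$. By \eqref{eq:penal}, a subsequence of $\xi_i/\eps_i$ converges in $C^1$ to some $g\neq0$ with $\mathcal Lg=-g$ and Neumann conditions. Integration by parts gives
\[
\int g\,d\mu=0,\qquad\int g'^2d\mu=\int g^2d\mu,\qquad3\int g^2g'^2d\mu=\int g^4d\mu.
\]
It also shows that, with $\ell(\tau):=\log\int e^{\tau g}d\mu$,
\[
0\leq e^{-\ell}\Delta(\tau g)=\ell-\frac\tau2\,\ell'=-\frac{\tau^3}{12}\int g^3d\mu-\frac{\tau^4}{24}\Big(\int g^4d\mu-3\Big(\int g^2d\mu\Big)^2\Big)+O(\tau^5).
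\]
Therefore $\int g^3d\mu=0$ and
\[
\frac13\int g^4d\mu\leq\Big(\int g^2d\mu\Big)^2=\Big(\int g'^2d\mu\Big)^2<\int g'^4d\mu.
\]
Fix $\la\geq1$, and choose constants $y_i$ with $\int M_\la(\xi_i+y_i)\,d\mu=0$. Then $y_i=O(\eps_i^3)$ and $\Delta(\xi_i+y_i)=O(\eps_i^4/i)$, whereas
\[
\frac{S(\xi_i+y_i)}{\eps_i^4}\longrightarrow\frac18\int(g^4-2g^2g'^2-g'^4)\,d\mu=\frac18\int\Big(\frac{g^4}3-g'^4\Big)d\mu<0.
\]
By Lemma~\ref{lem:expansion} with $i$ large, $\Phi(-\la)\notin\G$.
\end{proof}

\subsection{Even densities}
For the following class, the criterion reduces to the spectral gap, and we can describe $\G$ over the whole range of volumes. The integrating factor in the proof is modelled on a change of variables that Sabatini \cite{sab} used for Li\'enard equations.

\begin{corollary}\label{cor:even}
Let $B=(-b,b)$ be bounded, and let $V\in C^\infty[-b,b]$ be even, with $V''$ nonnegative and nondecreasing on $[0,b]$. If $\la_1<1$, then $\G=\emptyset$. If $\la_1\geq1$, then $\G=(0,v_0]\cup[1-v_0,1)$ for some $v_0\in(0,1/2]$, and perpendicular half-spaces are the only minimizers for $v<v_0$. Moreover, $v_0=1/2$ if and only if $e^{-V(0)}\geq\var(0)$.
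\end{corollary}

\begin{proof}
Let $g$ be the odd increasing Neumann eigenfunction for $\la_1$. Then
\[
\F(v+\tau g)=I(v)+\frac{(\la_1-1)\tau^2}{2I(v)}\int g^2d\mu+o(\tau^2),
\]
which proves the first claim. Assume now that $\la_1\geq1$.

\emph{Step 1: \eqref{eq:Q} holds.} The function $\chi:=g'$ is even, positive on $B$ and zero at $\pm b$, and $(e^{-V}\chi')'=e^{-V}(V''-\la_1)\chi$. So on $[0,b]$ the function $e^{-V}\chi'$ is first nonincreasing and then nondecreasing. It vanishes at $0$ and is nonpositive at $b$. Hence $\chi'\leq0$ on $[0,b]$. As $V$ is nondecreasing there, the function
\[
q(t):=\frac{e^{V(t)}}{\chi(t)^3}\int_{|t|}^b(-\chi')\,\chi^2e^{-V}\,ds
\]
satisfies $0<q\leq1/3$ on $B$. It also satisfies $(q\chi^3e^{-V})'=\chi'\chi^2e^{-V}$.

Suppose that \eqref{eq:Q} fails, and let $w:=\xi_i'$, with $\xi_i$ as in Lemma~\ref{lem:penal}. Then
\[
w''+(w-V')\,w'+(\kappa_i-V'')\,w=0,\qquad w(\pm b)=0.
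\]
Define $\Xi$ by $\Xi'=(1-2q)w$ and $\Xi(0)=0$. A direct computation gives
\begin{equation}\label{eq:identity}
\big(e^{\Xi-V}(\chi w'-\chi'w+q\chi w^2)\big)'=e^{\Xi-V}\chi\,\big((\la_1-\kappa_i)\,w+q(1-2q)\,w^3\big).
\end{equation}
After reflecting $t$ if necessary, $w$ attains the value $\eps_i:=\max|w|>0$. Integrate \eqref{eq:identity} over the component of $\{w>0\}$ that contains this maximum. The boundary terms are nonpositive, $\Xi$ is bounded, and $\kappa_i-\la_1\leq C\eps_i^2/i$. So the integral of $\chi qw^3$ over this component is at most $C\eps_i^3/i$. On the other hand, as in Lemma~\ref{lem:slope}, we have $w\geq\eps_i/2$ on an interval of length $1/C$ around the maximum. So the same integral is at least $\eps_i^3/C$. This is impossible for large $i$.

\emph{Step 2: the set $\{I_\mu<I\}$.} Half-lines are isoperimetric for $\mu$ \cite{bob96}. Thus $J:=I_\mu$ satisfies $J(v)=e^{-V(t)}$ and $JJ''(v)=-V''(t)$, where $v=\mu(-b,t)$. We claim that $J/I$ has no local minimum in $(0,1/2)$.

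Suppose that it has one at $v_1$, with value $k$, and let $y:=J-kI$. At $v_1$ we have $y=y'=0$ and $y''\geq0$, that is, $V''\leq k^2$. By monotonicity of $V''$, we get $y''\geq ky/(IJ)$ on $[v_1,1/2]$. Hence $y$ is nonnegative and convex there. Since $y'(1/2)=0$, it vanishes identically. It follows that $e^{-V(0)}=k\var(0)$ and that $V''\geq k^2$ on $B$. Then $e^{-V(t)}\leq k\var(kt)$, and so $\mu(B)<1$. This proves the claim.

As $J/I\to\infty$ at $0$, the claim shows that $J/I$ is strictly decreasing on $(0,1/2]$. So $\{J<I\}$ is either empty or an interval around $1/2$. By Theorem~\ref{th:structure}~(i) the same holds for $(0,1)\setminus\G$, which is empty exactly when $J(1/2)\geq I(1/2)$. Step~1 and Theorem~\ref{th:slab} give $v_0>0$. For $v<v_0$ we have $J(v)/I(v)>J(v_0)/I(v_0)\geq1$, and Theorem~\ref{th:structure}~(ii) gives uniqueness.
\end{proof}

\begin{example}[Both answers occur when $\rho=1$]
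For the uniform measure on $(0,T)$ we have $\la_1=\pi^2/T^2$. By Corollary~\ref{cor:even}, the number $v_h$ in \cite{mil} is positive for every $T\leq\pi$. This includes $T=\pi$, where $\rho=1$.

Now let $V$ be affine and nonconstant on a bounded interval, dilated so that $\rho=1$. The monotone first eigenfunction satisfies $\la_1^2\int g^3d\mu=\frac43\int V'g'^3d\mu\neq0$. So $\la_1>\rho$, by the expansion in Case~2 of the proof of Theorem~\ref{th:slab}. By Rothaus' theorem \cite{rothaus}, when $\rho<\la_1$ equality in \eqref{eq:lsi} is attained by a nonconstant function. Hence \eqref{eq:Q} fails, and perpendicular half-spaces do not minimize for any small volume. In particular, the hypothesis $\rho>1$ in Theorem~\ref{th:small} cannot be weakened to $\rho\geq1$, even for log-concave measures.
\end{example}

\end{document}
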